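\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{nosep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Sharp lower bounds for the number of spanning trees\\ under a minimum degree condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We close the logarithmic gap in Kostochka's 1995 lower bound for the number
$\tau(G)$ of spanning trees in terms of the degree sequence. Every connected
simple graph of order $n$ and minimum degree at least $d\ge3$ satisfies
$\tau(G)\ge(d+1)^{-2(n-1)/d}\prod_v(d_v+1)$, and the constant $2$ is
asymptotically optimal. We also determine the least possible value of $\tau(G)$
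up to a factor depending only on $d$. Its growth rate changes form at $d=7$.
For $d\ge7$ we find the exact minimum and all extremal graphs along an
arithmetic progression of orders. The proof eliminates stars against a wired
set and charges the resulting errors to a budget determined by the degrees.
\end{abstract}

\section{Introduction}
\subsection{Background and related work}

All graphs are finite and simple, and logarithms are natural. We write
$\tau(G)$ for the number of spanning trees, $d_v$ for the degree of $v$, and
$\delta(G),\Delta(G)$ for the minimum and maximum degree.

McKay \cite{McKay} found the largest exponential growth rate of $\tau$ among
$d$-regular graphs. Alon \cite{Alon}, prompted by Sarnak, studied the smallest
rate among connected $d$-regular graphs and showed that it is $d(1-o(1))$.
Joining copies of $K_{d+1}-e$ in a ring shows that it is at most
\begin{equation}\label{eq:ring}
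 \bigl((d-1)(d+1)^{d-2}\bigr)^{1/(d+1)}
 =d\exp\Bigl(-\frac{2\ln d+O(1)}d\Bigr).
\end{equation}
This value is correct for $d=3$ by Kostochka \cite{Kostochka} and for $d=4$ by
Sereni and Yilma \cite{SY}. The recent preprint \cite{Regular} answers Alon's
question for regular graphs of every degree. Regular multigraphs were treated
by Pek\'arek, Sereni, and Yilma \cite{PSY}.

Less is known when the degrees are bounded only from below. Kostochka
\cite{Kostochka} proved that a connected graph of order $n$ with
$\delta(G)\ge d\ge2$ satisfies
\begin{equation}\label{eq:kostochka}
 \exp\Bigl(-O\Bigl(\frac{n\ln^2d}{d}\Bigr)\Bigr)\prod_vd_v
 \le\tau(G)\le\frac1{n-1}\prod_vd_v .
\end{equation}
The exponent on the left differs from that of the example \eqref{eq:ring} by a
factor of order $\ln d$. We know of no improvement for general degree
sequences, and of no earlier determination of the growth rate of
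\[
 t_d(n)=\min\{\tau(G):G\text{ connected},\ |V(G)|=n,\ \delta(G)\ge d\}.
\]
Results on regular graphs do not settle either question. A graph of minimum
degree $d$ need not have a regular spanning subgraph, and it can have
$K_{d+1}$ as an end block, which a connected $d$-regular graph cannot.

\subsection{Main results and proof outline}

Our first theorem gives the correct form of \eqref{eq:kostochka}.

\begin{theorem}\label{thm:product}
Let $d\ge3$. Every connected graph $G$ of order $n$ with $\delta(G)\ge d$
satisfies
\[
 \tau(G)\ge(d+1)^{-2(n-1)/d}\prod_v(d_v+1).
\]
The best possible factor on the left of \eqref{eq:kostochka} is
$\exp\bigl(-(2\ln d+O(1))n/d\bigr)$.
\end{theorem}

The second theorem solves the minimum degree problem for every $d\ge3$.

\begin{theorem}\label{thm:rate}
For fixed $d\ge3$ we have $t_d(n)=\Theta(c_d^{\,n})$, where
\[
 c_d=\begin{cases}
 \bigl((d-1)(d+1)^{d-2}\bigr)^{1/(d+1)},&3\le d\le6,\\[1mm]
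 (d+1)^{(d-1)(d-2)/(d^2-d-1)},&d\ge7.
 \end{cases}
\]
\end{theorem}

For $d\ge7$ this rate is smaller than \eqref{eq:ring}. To describe the
extremal graphs, take a tree with at least one edge whose nonleaf vertices all
have degree $d$, and identify each leaf with one vertex of a new copy of
$K_{d+1}$. We call the result a \emph{clique tree}. One of order $n$ has
\begin{equation}\label{eq:p}
 p=\frac{(d-2)n+2}{d^2-d-1}
\end{equation}
cliques. Such graphs exist for all $n\ge2(d+1)$ congruent to $2(d+1)$ modulo
$d^2-d-1$.

\begin{theorem}\label{thm:exact}
Let $d\ge7$ and $n\ge3(d+1)$, and define the real number $p$ by \eqref{eq:p}.
Every connected graph $G$ of order $n$ with $\delta(G)\ge d$ satisfies
\[
 \tau(G)\ge(d+1)^{(d-1)p},\qquad
 \frac{\tau(G)}{\prod_v(d_v+1)}\ge(d+1)^{(d-1)p-n}\Bigl(\frac{d+1}{d+2}\Bigr)^p .
\]
In each inequality, equality holds if and only if $G$ is a clique tree.
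\end{theorem}

The method has some resemblance to the proof of the resistance diameter conjecture for
line graphs by Pan, Liu, and Hong \cite{PLH}. They compare cliques with stars
by the star--mesh transformation, wire the exterior of a local configuration to
one node, and pay for the local errors together from a budget that depends on
the degrees. Here we estimate a determinant. We wire the vertices one at
a time, and each step contributes an effective conductance to $\tau$.
Eliminating the stars at the neighbors of the new vertex bounds that
conductance. Lemma~\ref{lem:star} shows that any shortfall relative to a clique
is repaid by the same neighbors at later steps, whatever their degrees. We
borrow from \cite{Kostochka,SY} the idea of an induction over graphs that have
degrees below $d$, with a weight linear in those degrees.

Section~2 proves the wiring estimate. Section~3 introduces the budget and
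reduces it to $2$-connected graphs, and Section~4 treats these graphs. The
theorems are deduced in Section~5. The appendices contain the one-variable
inequalities and the degrees $3\le d\le6$.

\section{Electrical comparison tools}

Fix $d\ge3$ and put $q=d+1$ and $L=\ln q$. Edges are unit resistors. We use the
matrix-tree theorem, Dirichlet's principle, and Rayleigh monotonicity; see
\cite{LP}.

\subsection{Wiring and star elimination}

Let $H$ be connected and $\varnothing\ne S\subseteq V(H)$. Write $Z(S)$ for the
principal minor of the Laplacian indexed by $V(H)\setminus S$. Thus
$Z(\{s\})=\tau(H)$ and $Z(V(H))=1$. For $v\notin S$, let $j_v$ be the number of
neighbors of $v$ in $S$, and let $C(v,S)$ be the effective conductance between
$v$ and the wired set $S$. Cramer's rule gives
\begin{equation}\label{eq:factor}
 Z(S)=C(v,S)\,Z(S\cup\{v\}).
\end{equation}
A neighbor $w\notin S$ of $v$ is the center of a star with one arm to $v$ and
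$j_w$ arms to $S$. Eliminating $w$ from this star leaves conductance
$j_w/(j_w+1)$. These stars are edge-disjoint, so
\begin{equation}\label{eq:stars}
 C(v,S)\ge j_v+\sum_{w\in N(v)\setminus S}\frac{j_w}{j_w+1}.
\end{equation}

For $x>0$ and integers $j\ge1$ define
\[
 \ell(x)=\int_0^\infty\frac{ds}{(x+s)(q+s)}=\frac{\ln(q/x)}{q-x},
 \qquad h(j)=\ell(j)-\ell(j+1)>0,
\]
with $\ell(q)=1/q$. The function $\ell$ decreases in both $x$ and $q$. It
records the values for a clique: if $H=K_q$ and $|S|=j$, then
$\ln Z(S)=(q-j)(L-\ell(j))$.

\begin{lemma}[Star inequality]\label{lem:star}
Let $i\ge1$, $r\ge0$, and $j_1,\dots,j_r\ge i$ be integers. Put $D=i+r$ and
\[
 \Gamma=\ln\Bigl(i+\sum_{k=1}^r\frac{j_k}{j_k+1}\Bigr)+\sum_{k=1}^rh(j_k).
\]
Then
\[
 \Gamma\ge\begin{cases}
 \ln(D+1)-\ell(i),&D\ge d,\\
 L-\ell(i)-(d-D)\bigl(h(i)+\ell(D+1)\bigr),&D<d.
 \end{cases}
\]
\end{lemma}

The proof is in Appendix~\ref{app:star}.

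\subsection{From local steps to spanning trees}

Let $a\ge\ell(d)=\ln(1+1/d)$, and set
\[
 \Lambda(D)=\begin{cases}\ln(D+1),&D\ge d,\\ L-a(d-D),&D\le d.\end{cases}
\]
The increments of $\Lambda$ are at most $a$.

A \emph{pivot} for a proper nonempty set $S$ is a vertex $v\notin S$ whose
value $j_v$ is positive and as small as possible. Let $w_1,\dots,w_r$ be its
neighbors outside $S$ that have a neighbor in $S$. The \emph{type} of the pivot
is $(i,r)$, where $i=j_v$, and we put $D=i+r\le d_v$. We call $a$
\emph{admissible for $(H,s)$} if, for every proper set $S\ni s$, every pivot
satisfies
\begin{equation}\label{eq:step}
 \ln C(v,S)+\sum_{k=1}^rh(j_{w_k})\ge\Lambda(D)-\ell(i).
\end{equation}
By \eqref{eq:stars} and Lemma~\ref{lem:star}, this inequality holds whenever
\begin{equation}\label{eq:criterion}
 D\ge d\quad\text{or}\quad a\ge h(i)+\ell(D+1).
\end{equation}
Since $D\ge i$, it holds in particular when $a\ge\ell(i)$.

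\begin{proposition}[Wiring estimate]\label{prop:wiring}
If $a$ is admissible for $(H,s)$, then
\begin{align}
 \ln\tau(H)&\ge\sum_{v\ne s}\bigl(\Lambda(d_v)-\ell(1)-a\bigr)+ad_s
 \label{eq:wiring1}\\
 &\ge\sum_v\bigl(\Lambda(d_v)-\ell(1)-a\bigr)+\ell(1)+qa-L.\label{eq:wiring2}
\end{align}
\end{proposition}

\begin{proof}
Within this proof put $\ell(0)=\ell(1)+a$, and let
$\Phi(S)=\sum_{v\notin S}(\Lambda(d_v)-\ell(j_v))$. Adding a pivot $v$ to $S$
removes its own term and raises the term of $w_k$ by $h(j_{w_k})$. It raises
the term of each of the other $d_v-D$ neighbors outside $S$ by $a$. Since
$\Lambda(d_v)\le\Lambda(D)+a(d_v-D)$, inequality \eqref{eq:step} yields
\[
 \ln C(v,S)+\Phi(S\cup\{v\})\ge\Phi(S).
\]
Iterating from $S=\{s\}$ and using \eqref{eq:factor} gives
$\ln\tau(H)\ge\Phi(\{s\})$, which is \eqref{eq:wiring1}. Finally,
$ad_s-\Lambda(d_s)\ge ad-L$ gives \eqref{eq:wiring2}.
\end{proof}

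\section{The budget and its reduction to blocks}

\subsection{Degree weights}

For $\beta>0$ and $\theta\in\{0,1\}$, and a connected graph $H$ of order $n$,
put
\begin{align*}
 W(D)&=\beta\min\{D,d\}+\theta\max\Bigl\{0,\ln\frac{D+1}q\Bigr\},\\
 F(H)&=\ln\tau(H)-\sum_vW(d_v)+2\beta(n-1).
\end{align*}
We also write
\[
 \gamma=(d-2)\beta,\qquad b=e^{2\beta},\qquad
 \lambda=\ln\frac{d+1}{d-1},\qquad \varepsilon=\theta\ln\Bigl(1+\frac1q\Bigr),
\]
and $\omega=-F(K_q)=q\gamma+2\beta-(d-1)L$. Our choices of parameters are
\begin{equation}\label{eq:parameters}
\begin{array}{llll}
 d\ge7:&\theta\in\{0,1\},&
 \beta=\dfrac{(d-1)L-\varepsilon}{d^2-d-1},&\omega=\beta-\varepsilon;\\[3mm]
 3\le d\le6:&\theta=0,&
 \beta=\dfrac{(d-1)L-\lambda}{d^2-d-2},&\omega=2\beta-\lambda.
\end{array}
\end{equation}
In both cases $0<\omega\le\beta-\varepsilon$. For $d\le6$ this uses
$\beta<\lambda$; see the table in Appendix~\ref{app:small}. The first $d$
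increments of $W$ equal $\beta$, and the later ones are nonincreasing and at
most $\varepsilon$. Thus $W$ is concave and $W(0)=0$. Note that $F(K_2)=0$.

\begin{proposition}[Budget]\label{prop:budget}
With the parameters \eqref{eq:parameters}, every connected graph $H$ with an
edge satisfies $F(H)\ge-\omega$. If $\delta(H)<d$ or $H$ has a cut vertex, then
$F(H)\ge0$.
\end{proposition}

We prove this in Section~5 by induction on the cyclomatic number
$|E(H)|-|V(H)|+1$.

\subsection{Cut vertices}

Call a block $B$ of $H$ \emph{full} if $\delta(B)\ge d$.

\begin{lemma}\label{lem:blocks}
Suppose that $H$ has a cut vertex, that $F(B)\ge-\omega$ for its full blocks,
and that $F(B)\ge0$ for its other blocks. Then $F(H)\ge0$.

Suppose in addition that $d\ge7$, that $\delta(H)\ge d$, and that these block
inequalities are strict except for $K_q$ and $K_2$. Then $F(H)=0$ only if $H$
is a clique tree.
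\end{lemma}

\begin{proof}
Both $\ln\tau$ and $n-1$ are additive over blocks. Hence
\[
 F(H)=\sum_BF(B)+\sum_vJ_v,\qquad J_v=\sum_{B\ni v}W(d_B(v))-W(d_v)\ge0,
\]
where the last inequality follows from concavity.

Let $v$ be a cut vertex lying in $p_v\ge1$ full blocks, one of which is $B_1$.
Add the other blocks at $v$ to $B_1$ one at a time. A block in which $v$ has
degree $k$ raises the weight of $v$ by at most $W(d+k)-W(d)$, and this is at
most $W(k)-(\beta-\varepsilon)\min\{k,d\}$. Therefore
\[
 J_v\ge\omega\sum_{B\ni v,\ B\ne B_1}\min\{d_B(v),d\}\ge\omega p_v .
\]
The last inequality is strict unless $v$ lies in exactly one other block and
that block is $K_2$. Every full block contains a cut vertex, so $F(H)\ge0$.

Under the additional hypotheses, equality forces every block to be $K_2$ or
$K_q$. Each $K_q$ must have just one cut vertex, where it meets just one
bridge. A vertex outside the cliques must have $J_v=\beta d_v-W(d_v)=0$, so its
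degree is at most $d$, and hence equal to $d$. Thus $H$ is a clique tree.
\end{proof}

\subsection{Splitting a vertex}

Let $H$ be $2$-connected. A \emph{splitting} replaces a vertex $v$ by two
vertices $v',v''$ and divides its edges between them, each receiving at least
one. The resulting graph $H'$ is connected, and its cyclomatic number is one
less than that of $H$. We call $H$ \emph{well linked} if the effective
resistance $R_{H'}(v',v'')$ is at most $b$ for every splitting with $d_{v'}<d$.

\begin{lemma}\label{lem:split}
Suppose that Proposition~\ref{prop:budget} holds for smaller cyclomatic
numbers. If $H$ is $2$-connected and not well linked, then $F(H)>0$.
\end{lemma}

\begin{proof}
Take a splitting with $d_{v'}<d$ and $R_{H'}(v',v'')>b$. Then $F(H')\ge0$ by
hypothesis, and $\tau(H)=\tau(H')R_{H'}(v',v'')$. Since
$W(d_{v'})+W(d_{v''})\ge W(d_v)$, we obtain
$F(H)\ge F(H')+\ln R_{H'}(v',v'')-2\beta>0$.
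\end{proof}

If $H$ is well linked, splitting off a single edge $vw$ shows that
$R_{H-vw}(v,w)\le b-1$. Every pivot therefore satisfies
\begin{equation}\label{eq:floor}
 C(v,S)\ge C_0:=\frac b{b-1}.
\end{equation}

\section{The budget for well-linked graphs}

For a connected graph $H$ of order $n$, put
\[
 x_v=\max\{0,d-d_v\},\qquad X=\sum_vx_v,\qquad m=n-q,\qquad A=q(L-\gamma).
\]

\subsection{Two lower bounds}

The two lemmas here hold for every $\beta>0$ and $\theta\in\{0,1\}$.

\begin{lemma}\label{lem:linear}
Let $a$ be admissible for some $(H,s)$, and put $u=\beta-a$ and
$\sigma=L-\gamma-\ell(1)-a$. Then
\begin{equation}\label{eq:linear}
 F(H)\ge-\omega+uX+\sigma m.
\end{equation}
If $m<0$, $n\ge2$, and $u\ge\sigma\ge0$, then $F(H)\ge-\omega+(d-1)u$.
\end{lemma}

\begin{proof}
For every vertex,
\begin{equation}\label{eq:vertex}
 \Lambda(d_v)-\ell(1)-a\ge W(d_v)-2\beta+\sigma+ux_v .
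\end{equation}
Insert this in \eqref{eq:wiring2} and use
$q\sigma+\ell(1)+qa-L-2\beta=-\omega$ to get \eqref{eq:linear}. If $m<0$, then
$X\ge n|m|$, so $uX+\sigma m\ge(n-1)|m|u\ge(d-1)u$.
\end{proof}

Inequality \eqref{eq:linear} is insufficient only when $X$ and $m$ are both
small. For that range we use eigenvalues. Define
\[
 g(t)=-\ln(1-\sqrt t)-\sqrt t=\sum_{k\ge2}\frac{t^{k/2}}k\qquad(0<t<1).
\]
The series shows that $g(t)/t$ is increasing and that
$g''(t)\ge\frac14t^{-1/2}+\frac12+\frac34t^{1/2}>1$.

\begin{lemma}[Graphs of small order]\label{lem:trace}
Let $m\ge1$, and put $\rho=m/q$ and $\eta=\sum_vx_v/(q(q-x_v))$. If
$\rho+\eta<1$, then
\begin{equation}\label{eq:trace}
 F(H)\ge(A-1)\rho-\ln(1+\rho)-g(\rho+\eta)-\omega-\eta
 +\sum_v\Bigl(\beta x_v+\ln\Bigl(1-\frac{x_v}q\Bigr)\Bigr).
\end{equation}
If $y<1$ and $\sum_{v\in P}1/(d_v+1)\le y$ for every set $P$ of at most $n/2$
vertices, then $g(\rho+\eta)$ may be replaced by $(\rho+\eta)g(y^2)/y^2$.
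\end{lemma}

The right side of \eqref{eq:trace} is concave in $\rho$, because $g''>1$.

\begin{proof}
Put $k_v=d_v+1$ and $t=\sum_v1/k_v-1$, so that $t\le\rho+\eta$. Let $M$ have
entry $(k_vk_w)^{-1/2}$ when $v,w$ are equal or adjacent, and zero otherwise.
Let $1=\xi_1>\xi_2\ge\dots\ge\xi_n$ be its eigenvalues. The matrix $I-M$ is the
Laplacian scaled on both sides by $\operatorname{diag}(k_v^{-1/2})$. Summing
its principal minors of order $n-1$ gives
\[
 \tau(H)=\frac{\prod_vk_v}{\sum_vk_v}\prod_{i\ge2}(1-\xi_i).
\]
The trace of $M$ gives $\sum_{i\ge2}\xi_i=t$. The trace of $M^2$, together with
$2/(k_vk_w)\le k_v^{-2}+k_w^{-2}$, gives $\sum_{i\ge2}\xi_i^2\le t$. Moreover,
\[
 -\ln(1-\xi)-\xi=\xi^2\int_0^1\frac{z\,dz}{1-z\xi},
\]
and the integral increases with $\xi$. Hence, for any $y\in(0,1)$ with
$\xi_2\le y$,
\begin{equation}\label{eq:eigen}
 \ln\tau(H)\ge\sum_v\ln k_v-\ln\sum_vk_v-t-(\rho+\eta)\frac{g(y^2)}{y^2}.
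\end{equation}

We may take $y=\sqrt{\rho+\eta}$. For the alternative bound we use the standard
nodal argument. Choose the sign of a $\xi_2$-eigenvector so that it is positive
on a nonempty set $P$ with $|P|\le n/2$. Its positive part shows that $\xi_2$
is at most the spectral radius of $M$ restricted to $P$. That restriction is
dominated entrywise by a rank-one matrix of trace $\sum_{v\in P}1/k_v$.

Finally, $k/(qn)+1/k\le1/n+1/q$ for $q\le k\le n$. For $k=q-x$ the same bound
holds with $x/(q(q-x))$ added. Using $\ln z\le\ln(qn)+z/(qn)-1$, we find
\[
 \ln\sum_vk_v+t\le2L+\ln(1+\rho)+\rho+\eta .
\]
Also $\ln k_v-W(d_v)+2\beta\ge A/q+\beta x_v+\ln(1-x_v/q)$, and
$A-2L-2\beta=-\omega$. Substitution in \eqref{eq:eigen} completes the proof.
\end{proof}

\subsection{An admissible parameter}

For $d\ge7$ let
\[
 \beta_0=\frac{(d-1)L}{d^2-d-1}=\frac Ld\Bigl(1+\frac1{d^2-d-1}\Bigr).
\]
This decreases with $d$, and both values of $\beta$ in \eqref{eq:parameters}
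are at most $\beta_0$.

\begin{lemma}\label{lem:admissible}
If $d\ge7$ and $H$ is well linked, then $a=\ell(2)$ is admissible for every
$(H,s)$.
\end{lemma}

\begin{proof}
Pivots with $i\ge2$ satisfy \eqref{eq:criterion}. For $i=1$ and $r\ge3$ it
suffices that $h(1)+\ell(5)\le\ell(2)$. Now
\[
 (q+1)\bigl(2\ell(2)-\ell(1)-\ell(5)\bigr)
 =\int_0^\infty\frac{2(s-1)}{(1+s)(2+s)(5+s)}\cdot\frac{q+1}{q+s}\,ds .
\]
The integrand is nondecreasing in $q$ for each $s$. At $q=6$ we have
$2\ell(2)-\ell(1)-\ell(5)>0.008$, so the inequality holds for all $q\ge6$.

Let $i=1$ and $r\le2$. Since $(d-1)\ell(2)=L-\ln2$, the right side of
\eqref{eq:step} is $\ln2+r\ell(2)-\ell(1)$. For $r\le1$ this is less than
$\ln2$, whereas $C_0>2.19$. For $r=2$ and $d\ge9$ it is less than
$\ln2+\ell(2)<\ln2.45$, whereas $C_0>2.47$.

For $r=2$ and $d\in\{7,8\}$ the right side is less than $0.859$, while
$h(1)>0.059$ and $h(2)>0.031$. Write $j\le j'$ for $j_{w_1},j_{w_2}$. By
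\eqref{eq:floor} and \eqref{eq:stars}, the left side has the following lower
bounds.
\[
\begin{array}{ll}
\toprule
 j=1,\ j'\le2&\ln2.19+0.059+0.031>0.87\\
 j=1,\ j'\ge3&\ln(9/4)+0.059>0.86\\
 j=2&\ln(7/3)+0.031>0.87\\
 j\ge3&\ln(5/2)>0.91\\
\bottomrule
\end{array}
\]
Each exceeds $0.859$.
\end{proof}

\subsection{The budget lemma}

\begin{lemma}[Budget for well-linked graphs]\label{lem:core}
Let $H$ be well linked, with the parameters \eqref{eq:parameters}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\delta(H)\ge d$, then $F(H)\ge-\omega$. For $d\ge7$ the inequality is
strict unless $H=K_q$, and $F(H)>0$ when $n\ge3q$.
\item If $\delta(H)<d$, then $F(H)\ge0$, strictly for $d\ge7$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cases $3\le d\le6$ are proved in Appendix~\ref{app:small}. Let $d\ge7$ and
take $a=\ell(2)$. Write $u_0,\sigma_0$ for the values of $u,\sigma$ at
$\beta=\beta_0$. Then $\beta_0>\ell(1)$, the corresponding value of $A$ is
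$2L+\beta_0$, and $\ell(2)\le\frac13\ln2$. It follows that
\begin{equation}\label{eq:slopes}
\begin{gathered}
 q\sigma_0=\ln2+\beta_0-\ell(1)-2\ell(2)>\tfrac13\ln2\ge\ell(2),\\
 qu_0>qh(1)>0.52>2\ell(2),\qquad
 q(u_0-\sigma_0)=d\beta_0+q\ell(1)-2L>0 .
\end{gathered}
\end{equation}
Here we used that $qh(1)$ increases with $q$, as its integral form shows.

In case (i), Lemma~\ref{lem:linear} gives $F(H)\ge-\omega+\sigma_0m$. We have
$m=0$ only for $K_q$, and $2q\sigma_0>0.46>\beta_0\ge\omega$. This proves (i).

In case (ii), all degrees are at least two, so $F(H)$ is nonincreasing in
$\beta$ and in $\theta$. It therefore suffices to prove $F(H)>0$ with
$\beta=\beta_0$ and $\theta=1$, for which $\omega=\beta_0=u_0+\ell(2)$. Suppose
that $F(H)\le0$. If $m<0$, Lemma~\ref{lem:linear} and \eqref{eq:slopes} give
$F(H)\ge(d-2)u_0-\ell(2)>0$. So $m\ge0$, and \eqref{eq:linear} gives
$u_0(X-1)+\sigma_0m\le\ell(2)$. By \eqref{eq:slopes},
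\begin{equation}\label{eq:range}
 X\ge1,\qquad m\ge0,\qquad m+2X\le q+1 .
\end{equation}
Appendix~\ref{app:range} shows that $F(H)>0$ throughout this range, a
contradiction.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
The value $a=\ell(1)=L/d$ is admissible for every connected graph, by
\eqref{eq:criterion}. For $\delta(G)\ge d$, inequality \eqref{eq:wiring2}
becomes
\[
 \ln\tau(G)\ge\sum_v\ln(d_v+1)-\frac{2(n-1)L}d .
\]
In particular, the stated factor is valid in \eqref{eq:kostochka}. Conversely,
a clique tree has $\tau=q^{(d-1)p}$ and $\prod_vd_v\ge d^n$. Since
$(d-1)p/n=1-2/d+O(d^{-2})$ for its orders $n\ge d^2$, it satisfies
$\tau/\prod_vd_v\le\exp(-(2\ln d-O(1))n/d)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:budget}]
Induct on the cyclomatic number. At each value, Lemmas~\ref{lem:split}
and~\ref{lem:core} settle the $2$-connected graphs, and $F(K_2)=0$. The blocks
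of a graph have cyclomatic number no larger than its own, so
Lemma~\ref{lem:blocks} settles the graphs with a cut vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Take $\theta=0$, so that $c_d=e^\gamma$. If $\delta(G)\ge d$, then
Proposition~\ref{prop:budget} gives
$\ln\tau(G)\ge\gamma n+2\beta-\omega\ge\gamma n$.

For the upper bound with $d\ge7$, take a largest clique tree of order at most
$n$ and enlarge one clique by the $O_d(1)$ missing vertices. For $d\le6$, join
copies of $K_q-e$ in a row by bridges at their vertices of degree $d-1$. Attach
a clique by a bridge at each end, with orders between $q$ and $2q$ chosen to
make the total $n$. Since $\tau(K_q-e)=(d-1)q^{d-2}$, both constructions have
$O_d(c_d^{\,n})$ spanning trees.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
For $\delta(G)\ge d$ we have
\[
 F(G)=\ln\tau(G)-p\bigl((d-1)L-\varepsilon\bigr)-\theta\sum_v\ln\frac{d_v+1}q .
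\]
The two inequalities are thus $F(G)\ge0$ for $\theta=0$ and $\theta=1$. If $G$
is $2$-connected, Lemmas~\ref{lem:split} and~\ref{lem:core} give $F(G)>0$.
Otherwise the same lemmas verify all hypotheses of Lemma~\ref{lem:blocks}, so
$F(G)\ge0$, with equality only for clique trees. A clique tree has
$\tau=q^{(d-1)p}$, with $p$ vertices of degree $d+1$ and all others of degree
$d$. It therefore attains both bounds.
\end{proof}

\section{Concluding remarks}

The change at $d=7$ comes from one comparison. With weight $\beta_0$ and
$\theta=0$, the block $K_q-e$ has $F=\beta_0-\lambda$. This is about $-0.001$
at $d=6$ and $0.017$ at $d=7$. Chains of such blocks are therefore cheaper than
clique trees for $d\le6$ and more expensive afterwards.

Some finer questions are not answered here. We obtain $t_d(n)$ exactly only for
$d\ge7$ and one residue class of $n$. For $3\le d\le6$ we do not determine the
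optimal rate of $\tau(G)/\prod_v(d_v+1)$. For Kostochka's normalization by
$\prod_vd_v$, Theorem~\ref{thm:product} leaves the bounded term in
$2\ln d+O(1)$ undetermined.

\appendix

\section{Proof of the star inequality}\label{app:star}

For $r\ge1$, concavity of the logarithm shows that $\Gamma$ is at least the
average of $\Gamma_r(j_k)$, where
\[
 \Gamma_r(j)=\ln\Bigl(i+\frac{rj}{j+1}\Bigr)+rh(j)
 =\ln\frac{Dj+i}{j+1}+(D-i)h(j).
\]
We may thus assume that all $j_k$ equal one integer $j\ge i$. For $r=0$ any
such $j$ may be used. The definition of $\ell$ gives
\begin{equation}\label{eq:clique}
 (d-j)h(j)=\ln(1+1/j)-\ell(j)\qquad(1\le j\le d).
\end{equation}

\emph{An estimate for $h$.} Jensen's inequality with density $2z$ on $[0,1]$
yields
\[
 -\ell'(x)=\frac1x\int_0^1\frac{z\,dz}{x+z(q-x)}\ge\frac3{2x(2q+x)}.
\]
The last function is convex, so $h(j)\ge1/(2\mu_j)$ with
$\mu_j=(j+\frac12)(2q+j+\frac12)/3$. We claim that
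\begin{equation}\label{eq:hh}
 h(i)+h(j)\ge\frac1{dj+i}\qquad(1\le i<\min\{j,d\}).
\end{equation}

If $j\le d-1$, use $h(i)+h(j)\ge2/(\mu_i+\mu_j)$ and
\[
 \mu_i+\mu_j-2(dj+i)\le\tfrac13(i+j+1)\bigl(2q+j+\tfrac12\bigr)-2(dj+i).
\]
The right side increases with $i$. At $i=j-1$ it equals
$\frac23\bigl(3-j(q-j-\frac12)\bigr)$, which is nonpositive because $j\ge2$ and
$q-j\ge2$.

If $j\ge d$, use $h(i)+h(j)\ge(\mu_i\mu_j)^{-1/2}$. Put $e=d-1-i\ge0$. Then
$\mu_i\le(i+\frac12)(d+\frac12)\le(d-e/2)^2$ and $\mu_j\le(j+\frac23)^2$. Hence
\[
 \sqrt{\mu_i\mu_j}\le dj+\frac{2d}3-\frac{ej}2\le dj+d-1-e=dj+i .
\]
This proves \eqref{eq:hh}.

\emph{The case $D=d$.} Fix $j$ and put
\[
 \Psi(i)=\ln\frac{dj+i}{j+1}+(d-i)h(j)-L+\ell(i).
\]
By \eqref{eq:clique}, $\Psi(\min\{j,d\})=0$. For smaller $i$, \eqref{eq:hh}
gives
\[
 \Psi(i)-\Psi(i+1)=h(i)+h(j)-\ln\Bigl(1+\frac1{dj+i}\Bigr)\ge0 .
\]
Thus $\Psi(i)\ge0$, as required.

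\emph{The case $D>d$.} The expression
\[
 \Gamma-\ln(D+1)=\ln\Bigl(1-\frac{j-i}{j(D+1)}\Bigr)-\ln\Bigl(1+\frac1j\Bigr)
 +(D-i)h(j)
\]
is nondecreasing in $D$. It suffices to take $D=\max\{d,i\}$, and only $D=i>d$
is new. There the assertion is $\ell(i)\ge\ln(1+1/i)$, which follows from the
integral for $\ell$ since $q\le i+1$.

\emph{The case $D<d$.} For $r\ge1$,
\[
 \frac{\Gamma_r(j)-\Gamma_r(i)}r
 =\int_{i/(i+1)}^{j/(j+1)}\frac{dz}{i+rz}+h(j)-h(i)
\]
is nonincreasing in $r$. It is nonnegative at $r=d-i$, by the case $D=d$ and
the identity $\Gamma_{d-i}(i)=L-\ell(i)$ from \eqref{eq:clique}. Therefore,
also for $r=0$,
\[
 \Gamma\ge\Gamma_r(i)=L-\ell(i)-\ln\frac q{D+1}-(d-D)h(i).
\]
Since $\ln(q/(D+1))=(d-D)\ell(D+1)$, the proof is complete.\qed

\section{Verification in the remaining range for $d\ge7$}\label{app:range}

Assume \eqref{eq:range}, with $\beta=\omega=\beta_0$, $\theta=1$, and
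$A=2L+\beta$. We use $q\ge8$, $L>2.0794$, and $\beta>L/d$, together with
\[
 g(t)=-\ln(1-t)+\ln(1+\sqrt t)-\sqrt t .
\]
The sum of the last two terms is decreasing in $t$.

\emph{Case 1: $m=0$.} Here $H$ is $K_q$ with $X/2$ edges deleted, and
$2\le X\le(q+1)/2$. Each edge lies in a fraction $2/q$ of the spanning trees of
$K_q$, so
\[
 F(H)\ge(X-1)\beta+\ln(1-X/q).
\]
This is concave in $X$. At $X=2$ it is $\beta-\lambda$, which is positive
because $d\lambda\le7\ln(4/3)<2.02<L$. At $X=(q+1)/2$ it exceeds
$L/2-\ln(16/7)>0$.

\emph{Case 2: $m\ge1$ and $X=1$.} Now $\eta=1/(qd)$ and $1/q\le\rho\le d/q$.
Lemma~\ref{lem:trace} gives
\[
 F(H)\ge f(\rho):=(A-1)\rho-\ln(1+\rho)-g(\rho+\eta)-\ln(q/d)-\eta .
\]
By concavity it is enough to check the endpoints.

At $\rho=1/q$ we have $\rho+\eta=1/d$ and $g(1/d)\le7g(1/7)/d<0.7/d$. The two
logarithms sum to $\ln(1+2/d)\le2/d$. Thus
\[
 d\,f(1/q)\ge\frac{Ad}q-3.7>\frac{15}8L-3.7>0 .
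\]

At $\rho=d/q$ we have $1-\rho-\eta\ge6/(7q)$ and $\sqrt{\rho+\eta}>0.93$, so
$g(\rho+\eta)<L-0.118$. Also $\beta\rho>2/q\ge\ln(q/d)+\eta$. Thus
\[
 f(d/q)>\tfrac78(2L-1)-\ln2-L+0.118>\tfrac34L-1.46>0 .
\]

\emph{Case 3: $m\ge1$ and $X\ge2$.} Now $X\le q/2$ and $m\le q-3$, and hence
$\eta\le1/q$. For $0\le x\le q/2$,
\[
 -\ln\Bigl(1-\frac xq\Bigr)+\frac x{q(q-x)}
 \le\Bigl(2\ln2+\frac14\Bigr)\frac xq\le\frac{1.637\,x}q .
\]
Since $\beta>2/q$, Lemma~\ref{lem:trace} gives
\[
 F(H)\ge f(\rho):=(A-1)\rho-\ln(1+\rho)-g(\rho+1/q)+\beta-3.274/q ,
\]
which is again concave.

At $\rho=1/q$, use $g(2/q)\le8g(1/4)/q<1.546/q$ to obtain
\[
 q\,f(1/q)>(3+2/d)L-6.82>0 .
\]
Indeed, $(3+2/d)L>6.83$ for $d=7,8$, and $3L>6.9$ for $d\ge9$.

At $\rho=1-3/q\ge5/8$ we have $g(1-2/q)<L-0.935$ and
$\frac{13}8\beta>3.274/q$. Thus
\[
 f(1-3/q)>\tfrac58(2L-1)-\ln2-L+0.935>\tfrac14L-0.39>0 .
\]
Hence $F(H)>0$ in all three cases.\qed

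\section{Degrees three to six}\label{app:small}

We prove Lemma~\ref{lem:core} for $3\le d\le6$, where $\theta=0$. Put
$a_0=L-\gamma-\ell(1)$ and $a_1=h(1)+\ell(\min\{d,4\})$. The relevant values,
rounded to four decimals, are as follows.
\[
\begin{array}{ccccccccc}
\toprule
d&\beta&\lambda&\omega&a_0&a_1&\ell(2)&\ln C_0&L-\ell(1)\\
\midrule
3&0.5199&0.6931&0.3466&0.4043&0.4032&0.3466&0.4363&0.9242\\
4&0.4317&0.5108&0.3527&0.3436&0.3201&0.3054&0.5476&1.2071\\
5&0.3756&0.4055&0.3458&0.3065&0.2864&0.2747&0.6382&1.4334\\
6&0.3355&0.3365&0.3345&0.2797&0.2603&0.2506&0.7159&1.6216\\
\bottomrule
\end{array}
\]
If $a\ge a_1$, then \eqref{eq:criterion} covers every pivot except types
$(1,0)$ and $(1,1)$, and for $d=3$ it also covers $(1,1)$. By
\eqref{eq:floor}, a pivot of type $(1,r)$ with $r\le1$ satisfies
\eqref{eq:step} if
\begin{equation}\label{eq:floorstep}
 \ln C_0+(d-1-r)a\ge L-\ell(1).
\end{equation}
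The table shows that $a_0$ is always admissible, and that $a_1$ is admissible
for $d=5,6$.

\subsection{Reduction to maximum degree $d$}

Take $a=a_0$, so that $\sigma=0$ and $u>0$. Then \eqref{eq:linear} proves
part~(i). From now on let $X\ge1$. If $\Delta(H)>d$, choose $s$ with
$d_s\ge q$. Inequalities \eqref{eq:wiring1} and \eqref{eq:vertex} give
\[
 F(H)\ge uX+qa_0-\gamma-2\beta=uX+a_0-\omega\ge\beta-\omega>0 .
\]
We may therefore assume $\Delta(H)\le d$.

Let $n_k$ be the number of vertices of degree $k$. Kostochka \cite{Kostochka}
proved that a connected graph with degrees in $\{2,3\}$, other than $K_4$, has
at least $2^{3(n_3+2)/4}$ spanning trees. Sereni and Yilma \cite{SY} proved
that a connected graph with degrees in $\{2,3,4\}$, other than $K_5$ and $K_6$
minus a perfect matching, has at least $75^{(2n_4+n_3+2)/10}$. These are
exactly the inequalities $F(H)\ge0$ for $d=3$ and $d=4$, and the exceptions
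have $X=0$.

It remains to treat $d=5,6$. This bounded-degree case is close to the subject
of \cite{Regular}. We prove it for completeness and claim no priority for it.

\subsection{Degrees five and six}

With $a=a_1$ we have $u>\sigma>0$, where $u>0.0892$ for $d=5$ and $u>0.0751$
for $d=6$. Hence both $(d-1)u$ and $2(d-3)u$ exceed $\omega$.
Lemma~\ref{lem:linear} settles the cases $m<0$ and $X\ge2(d-3)$. We may assume
that $m\ge0$ and that at most one vertex has degree three or less. Let $s$ be a
vertex of minimum degree.

We claim that $a=0.27$ for $d=5$, and $a=\ell(2)$ for $d=6$, are admissible for
$(H,s)$. Conditions \eqref{eq:criterion} and \eqref{eq:floorstep} cover all
types except $(1,2)$ and, for $d=5$, type $(2,0)$. For $d=5$ this uses
\[
 h(1)+\ell(5)<0.267,\qquad h(2)+\ell(4)<0.247,\qquad\ell(3)<0.232,
\]
and for $d=6$ it uses $h(1)+\ell(5)<0.243$.

A pivot $v$ of a remaining type has $D\le3<d_v$. Split it so that $v'$ keeps
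the $D$ edges to $S$ and to the $w_k$. Let $f$ be the voltage with $f(v)=1$ and
$f=0$ on $S$, and put $z=\max_kf(w_k)$, with $z=0$ if $r=0$. Consider the
function equal to $z$ at $v'$, to $1$ at $v''$, and to $\max\{f,z\}$ elsewhere.
Its energy is at least $(1-z)^2/b$, since $H$ is well linked. It is constant
across the edges from $v$ to $S$, from $v$ to the $w_k$, and from the $w_k$ to
$S$. Across any other edge it changes by no more than $f$ does. Therefore
\[
 C(v,S)\ge i+\sum_{k=1}^r\bigl((1-f(w_k))^2+j_{w_k}f(w_k)^2\bigr)+\frac{(1-z)^2}b .
\]

For type $(2,0)$ this gives $C(v,S)\ge2+1/b>2.4$, while the right side of
\eqref{eq:step} is less than $0.71<\ln2.4$.

For type $(1,2)$, minimize each term, combining the last one with the term of a
neighbor at which $f=z$. If that neighbor has $j$ edges to $S$, the bound
\eqref{eq:stars} improves by
\[
 \frac{j^2}{(j+1)(bj+b+1)}\ge\frac1{4b+2}.
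\]
The right side of \eqref{eq:stars} is at most $8/3$, and $b<2.12$, so its
logarithm increases by more than $0.035$. By Lemma~\ref{lem:star}, the increase
needed for \eqref{eq:step} is at most $(d-3)(a_1-a)<0.033$. This proves the
claim.

Now $u>0.1056$ and $\sigma>0.0364$ for $d=5$, while $u>0.0849$ and
$\sigma>0.0291$ for $d=6$. The degree sum is even, so $X\equiv m\pmod2$ for
$d=5$, and $X$ is even for $d=6$. Thus \eqref{eq:linear} leaves only
\[
 d=5:\ (X,m)\in\{(1,1),(1,3),(1,5),(2,0),(2,2)\};\qquad
 d=6:\ X=2,\ 0\le m\le5 .
\]
If $(X,m)=(2,0)$, then $H=K_q-e$ and $F(H)=0$. Otherwise apply
Lemma~\ref{lem:trace}, with $A=2L+\lambda$. For $X=2$ its bound is smallest
when one vertex has $x_v=2$. For $d=6$, concavity reduces the check to $m=1$
and $m=5$. For $d=5$ and $(X,m)=(1,5)$, use the last assertion of the lemma
with $y=4/6+1/5=13/15$. The resulting lower bounds are positive:
\[
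\begin{array}{ccccccc}
\toprule
(d,X,m)&(5,1,1)&(5,1,3)&(5,1,5)&(5,2,2)&(6,2,1)&(6,2,5)\\
\midrule
F(H)>&0.012&0.32&0.37&0.23&0.12&0.48\\
\bottomrule
\end{array}
\]
This completes the proof of Lemma~\ref{lem:core}.\qed

\end{document}
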